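# A short proof of the maximal displacement theorem for random walk bridges on Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenberg estimated the maximal displacement of simple random walk on a supercritical Galton–Watson tree, conditioned to return to the root at time $2n$. We give a short proof of his theorem using explicit test functions. The proof needs only a finite mean. When every vertex has at least two children, it also identifies the exact order of the displacement, $n/(\log n)^3$.

## 1. Introduction

Let $T$ be a Galton–Watson tree with root $o$ and non-constant offspring variable $Z$ of mean $\mu\in(1,\infty)$. Given $T$, let $P_v$ be the law of simple random walk $(X_j)$ started at $v$. Write $|v|$ for the distance from $o$ to $v$, and put

$$M_n=\max_{j\le 2n}|X_j|,\qquad E_n=\{X_{2n}=o\}.$$

There are two cases:

$$\text{(i)}\ \ \mathbb P(Z\le1)>0,\qquad\qquad \text{(ii)}\ \ \mathbb P(Z\ge2)=1 .$$

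### Previous results

Rosenberg [R, Theorem 1.1] gives the following, almost surely on survival.

- In case (i), if $\mathbb E Z^{1+\delta}<\infty$ for some $\delta>0$, then
$$\lim_{A\to\infty}\liminf_{n\to\infty}P_o\big(n^{1/3}/A\le M_n\le An^{1/3}\mid E_n\big)=1.$$
- In case (ii), for all $\gamma,\beta<1$,
$$P_o\big(n^\gamma\le M_n<n/(\log n)^\beta\mid E_n\big)\to1.$$

Constant $Z$ is excluded, as in the abstract of [R]. On a regular tree $M_n$ has order $\sqrt n$; see, for example, [B, Lemma 7].

I know of no other proof of Rosenberg's theorem. His treatment of case (ii) adapts the one-dimensional work of Gantert and Peterson [GP]. The related problem of bounding return probabilities was studied by Piau [P], Virág [V], and Müller and Stern [MS]. Recently Heydenreich, Müller and Terveer [HMT] proved the annealed bound $e^{-cn^{1/3}}$ for every supercritical offspring law with finite mean. That bound alone does not locate the bridge, and we do not use it.

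### The result

**Theorem.** *Let $r_n=n^{1/3}$ in case (i) and $r_n=n/(\log n)^3$ in case (ii). There are constants $A,c>0$, depending only on the law of $Z$, such that almost surely on survival, for all large $n$,*

$$P_o\big(r_n/A\le M_n\le Ar_n\mid E_n\big)\ge1-e^{-cr_n}.$$

This contains both parts of Rosenberg's theorem. In case (i) it removes the $(1+\delta)$-moment assumption and makes $A$ deterministic. In case (ii) it closes the gap between the two bounds.

The main contribution is the simplicity of the proof. The hardest part of [R] is the lower bound for trees with leaves. It uses a backbone decomposition, exponential moments of excursion times, local time bounds and three separate large deviation estimates. Here these are replaced by one recursion, (4), and Azuma's inequality. Trees with and without leaves are treated together. Case (ii) rests on one explicit formula for a supersolution, (8). No couplings, changes of measure, small deviation theorems or isoperimetric theorems are needed.

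### Notation and standard facts

Let $Z_v$ be the number of children of $v$. Let $T_v$ be the tree formed by $v$ and its descendants. A sum $\sum_w$ runs over the children of the vertex under discussion. The path from $o$ to $v$, with $o$ removed, is $(o,v]$. The transition operator of the walk is $Q$. Put

$$m=\min\{k\ge1:\mathbb P(Z=k)>0\},\qquad f(s)=\mathbb Es^Z,\qquad q=\mathbb P(T\text{ is finite}).$$

Positive constants $c,C$ depend only on the law of $Z$ and may change from one occurrence to the next. "For large $R$" means "almost surely on survival, for all integers $R\ge R_0(T)$", and likewise for $L$ and $n$.

We use the following textbook facts.

1. We have $f(s)<s$ on $(q,1)$, and $f'(q)<1$ [AN].
2. If a Galton–Watson process has bounded offspring with mean $\nu>1$, then with positive probability its $j$th generation size divided by $\nu^j$ has a positive limit [AN].
3. Simple random walk on $T$ is transient almost surely on survival [L], [LP].
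4. (Azuma.) A supermartingale with increments bounded in absolute value by $\Delta$ gains at least $x>0$ in $N$ steps with probability at most $\exp(-x^2/(2N\Delta^2))$.

## 2. Two first-moment bounds

Part (b) below is a version of an argument of Grimmett and Kesten [GK]; see also [DGPZ].

**Lemma 1.**

*(a) Let $a(v)=a(T_v)$ be a function of the subtree at $v$, with $\mathbb Ee^{ta(o)}<\infty$ for some $t>0$. Then $\max_{|v|\le R+1}a(v)\le CR$ for large $R$.*

*(b) Let $\mathcal A_1\subset\mathcal A_2\subset\cdots$ be sets of trees whose union has probability at least $1-q$. There are $K$ and $c>0$ such that the following holds for large $R$. Whenever $|v|=R$, at least $cR$ vertices of $(o,v]$ have a child $w$ with $T_w\in\mathcal A_K$.*

*Proof.* (a) The bound fails with probability at most $\sum_{j\le R+1}\mu^je^{-tCR}\,\mathbb Ee^{ta(o)}$. This is summable in $R$ if $C$ is large, so Borel–Cantelli applies.

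(b) Choose $K$ so that $s=\mathbb P(T\notin\mathcal A_K)$ satisfies $f'(s)<1$. Then choose $z\in(0,1)$ with $\alpha=f'(s)+z\mu<1$. Let $N(v)$ count the strict ancestors of $v$ that have a child $w\notin(o,v]$ with $T_w\in\mathcal A_K$. Subtrees of siblings are independent, so induction on $R$ gives

$$\mathbb E\sum_{|v|=R}z^{N(v)}\le\Big(\sum_{k\ge1}\mathbb P(Z=k)\,k\,(s^{k-1}+z)\Big)^R=\alpha^R.$$

Hence some $v$ at level $R$ has $N(v)\le cR+1$ with probability at most $z^{-cR-1}\alpha^R$. This is summable if $c$ is small. ∎

## 3. A lower bound on the return probability

As in [P] and [R], the walk can return by going to a trap and waiting there. Set

$$\rho=1,\quad N_L=mL\quad\text{in case (i)};\qquad\qquad \rho=\frac{2\sqrt m}{m+1},\quad N_L=m^L\quad\text{in case (ii)}.$$

**Lemma 2.** *For large $L$ and all $n\ge CN_L$,*

$$P_o(E_n)\ge e^{-CN_L}\Big(\rho\cos\frac{\pi}{L+1}\Big)^{2n}.\tag{1}$$

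*Proof.* Put $\theta=\pi/(L+1)$ and $\lambda=\rho\cos\theta$. We define a *trap* $S$ with top vertex $v_1\ne o$, together with a function $g\ge0$ vanishing off $S$.

- In case (i), take a descending path $v_1,\dots,v_{L+1}$ such that each $v_i$ with $i\le L$ has as its children $v_{i+1}$ and $m-1$ leaves. The set $S$ consists of $v_1,\dots,v_L$ and these leaves. Let $g=\sin i\theta$ on $v_i$ and its $m-1$ leaves.
- In case (ii), $S$ consists of the first $L$ generations of $T_{v_1}$, counting $v_1$ as the first, and every vertex of $S$ has $m$ children. Let $g=m^{-i/2}\sin i\theta$ on the $i$th generation.

In both cases the identity $\sin(i-1)\theta+\sin(i+1)\theta=2\cos\theta\sin i\theta$ gives $Qg\ge\lambda g$ everywhere. Also $|S|\le N_L$, and a given vertex is the top of a trap with probability at least $e^{-CN_L}$. (In case (i), $m>1$ forces $\mathbb P(Z=0)>0$.)

*Finding a trap.* Fix $k$ and $\alpha$ with $1<\alpha<\mathbb E[Z;Z\le k]$; note that $k\ge m$. Let $G_j(w)$ be the set of vertices $j$ generations below $w$ that remain in $T_w$ after deleting the descendants of every vertex with more than $k$ children. Call $w$ *fertile* if $|G_j(w)|\ge\alpha^j$ for all sufficiently large $j$.

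Let $s$ be the probability that $T$ has no fertile vertex. Fact 2 gives $s<1$, and looking at the children of the root gives $s\le f(s)$. So $s\le q$, and almost every infinite $T$ has a fertile vertex.

The vertices of $G_j(w)$ are tops of traps independently. Take $j=C'N_L$ with $C'$ a large integer. The probability that $|G_j(w)|\ge\alpha^j$ and none of these vertices is a top is at most

$$\exp(-\alpha^je^{-CN_L})\le\exp(-e^{L}).$$

Apply Borel–Cantelli to each of the countably many possible vertex labels $w$, and then fix a fertile $w$. For large $L$ there is a trap $S$ with top in $G_j(w)$. The path from $o$ to any $x\in S$ consists of a fixed initial segment followed by at most $CN_L$ vertices with at most $k$ children. Thus, for large $L$,

$$|x|\le CN_L,\qquad P_o(X_{|x|}=x)\ge e^{-CN_L}\qquad(x\in S).$$

*Using the trap.* Let $x$ maximize $g$. Then $P_x(X_t\in S)\ge Q^tg(x)/g(x)\ge\lambda^t$ for all $t$. Hence $P_o(X_n\in S)\ge e^{-CN_L}\lambda^n$ for $n\ge|x|$. Reversibility and Cauchy–Schwarz give

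$$P_o(E_n)\ge\sum_{v\in S}\frac{\deg o}{\deg v}\,P_o(X_n=v)^2\ge\frac{P_o(X_n\in S)^2}{(m+1)N_L},$$

which proves (1). ∎

## 4. Case (i)

**Proposition 3.** *For large $R$ and all $n\ge1$,*

$$P_o(M_n\ge R,\ E_n)\le e^{-cR},\tag{2}$$

$$P_o(M_n\le R,\ E_n)\le e^{-cn/R^2}.\tag{3}$$

Both proofs use the function $h(v)=P_v(X_j=o\text{ for some }j\ge0)$.

*Proof of (2).* Let $\beta(w)$ be the probability that the walk from $w$ never visits the parent of $w$. It is a function of $T_w$, and it is positive when $T_w$ is transient. By Fact 3, Lemma 1(b) applies to $\mathcal A_K=\{\beta\ge1/K\}$.

Suppose $u\ne o$ has a child $w$ with $\beta(w)\ge1/K$. The walk from $u$ is as likely to visit $w$ before the parent of $u$ as the reverse. So it ever reaches that parent with probability at most $1-1/(2K)$.

To reach $o$ from $v$, the walk must pass from each vertex of $(o,v]$ to its parent. By the strong Markov property, $h(v)\le(1-1/(2K))^{cR}$ whenever $|v|=R$. Stopping the walk when it first reaches level $R$ gives (2). ∎

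*Proof of (3).* We construct a function whose drift is at most $-1$ everywhere and whose increments up to level $R+1$ are $O(R)$.

Fix $s\in(q,1)$. Since $f(s)<s$, we can choose $t>0$ small, with $e^ts<1$, and then $B>0$ large, so that

$$e^{-tB}+e^tf(e^ts)\le s.$$

Define $b_0\equiv-B$ and

$$b_{k+1}(v)=\max\Big\{-B,\ 1+\sum_w\big(1+b_k(w)\big)\Big\}.\tag{4}$$

Each $b_k(v)$ is a function of $T_v$ and is nondecreasing in $k$. We have $\mathbb Ee^{tb_0(o)}\le s$. If $\mathbb Ee^{tb_k(o)}\le s$, then bounding the maximum of two exponentials by their sum gives

$$\mathbb Ee^{tb_{k+1}(o)}\le e^{-tB}+e^tf(e^ts)\le s.$$

By monotone convergence, $b=\lim b_k$ satisfies $\mathbb Ee^{tb(o)}\le s$. So almost surely $b$ is finite at every vertex, and

$$b(v)\ge-B,\qquad b(v)\ge Z_v+1+\sum_wb(w).$$

Now put

$$U(v)=\sum_{u\in(o,v]}b(u)+\kappa h(v).$$

Since $h$ is harmonic away from $o$, every $v\ne o$ satisfies

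$$QU(v)-U(v)=\frac{\sum_wb(w)-b(v)}{Z_v+1}\le-1.$$

Transience gives $Qh(o)<1=h(o)$. We can therefore fix a finite $\kappa=\kappa(T)\ge0$ such that $QU(o)-U(o)\le-1$ as well.

Thus $U(X_j)+j$, stopped on reaching level $R+1$, is a supermartingale. By Lemma 1(a) and $0\le h\le1$, its increments are bounded in absolute value by $CR$ for large $R$. On $\{M_n\le R\}\cap E_n$ it gains exactly $2n$ in $2n$ steps. By Azuma's inequality, this has probability at most $\exp(-n/(CR)^2)$. ∎

The recursion (4) maximizes volume minus $B$ times boundary over finite subtrees. It is a rooted version of the isolation functional of Virág [V], which also underlies [MS] and [HMT]. Here it serves directly as the gradient of a Lyapunov function.

**Proof of the Theorem in case (i).** Lemma 2 with $L=\lceil n^{1/3}\rceil$ gives $P_o(E_n)\ge e^{-Cr_n}$. Apply (2) with $R=\lceil Ar_n\rceil$ and (3) with $R=\lfloor r_n/A\rfloor$. For large $n$,

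$$P_o\big(M_n\notin[r_n/A,\,Ar_n]\mid E_n\big)\le e^{(C-cA)r_n}+e^{(C-cA^2)r_n}.$$

Take $A$ large. ∎

## 5. Case (ii)

Now $Z\ge m\ge2$, $p=\mathbb P(Z=m)\in(0,1)$, and $\rho=2\sqrt m/(m+1)$. We show that, up to a bounded change of depth, nothing within distance $R$ of the root holds the walk better than a trap of depth $\log_mR$.

**Proposition 4.** *There is a constant $D>0$ such that, with*

$$\lambda_R=\rho\cos\frac{\pi}{\log_mR+D},$$

*we have, for large $R$ and all $n\ge1$,*

$$P_o(M_n\le R,\ E_n)\le\lambda_R^{2n},\qquad P_o(M_n=R,\ E_n)\le e^{-cR}\lambda_R^{2n}.\tag{5}$$

*Proof.* We construct positive functions $\varphi$ with $Q\varphi\le\lambda_R\varphi$ up to level $R$.

**Step 1: near and far vertices.** Let $d(v)$ be the distance from $v$ to the closest vertex of $T_v$ with more than $m$ children. It is almost surely finite. Fix $K$ so large that Lemma 1(b) holds for $\mathcal A_K=\{d<K\}$ and that $2^mp^{m^K}\le1/2$.

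Call $v$ *near* if $d(v)\le K$, and *far* otherwise. For large $R$, every path $(o,v]$ with $|v|=R$ contains at least $cR$ near vertices.

Let $\mathcal C(v)$ be the connected component of $v$ among the far vertices of $T_v$, empty if $v$ is near. Far vertices have $m$ children, and the $m$-ary tree has at most $2^{mk}$ subtrees of size $k$ containing its root. Suppose all $k$ vertices of such a subtree are far. Their descendants exactly $K$ generations down are $km^K$ distinct vertices, each with exactly $m$ children. Hence

$$\mathbb P(|\mathcal C(o)|\ge k)\le2^{mk}p^{km^K}\le2^{-k}.$$

Put $a(v)=1+(m-1)|\mathcal C(v)|$. Then

$$a(v)=1\ \text{ if $v$ is near},\qquad a(v)=\sum_wa(w)\ \text{ if $v$ is far}.\tag{6}$$

By Lemma 1(a) there is $C_0\ge1$ such that, for large $R$, we have $a(v)\le C_0R$ whenever $|v|\le R+1$.

**Step 2: a concave function.** Let $\rho'=\frac{2m+1}{\sqrt m\,(m+2)}$. Since $m\ge2$, we have $1/\sqrt m<\rho'<\rho$. Fix $\eta\in(0,1/8]$ with $\rho'/(1-2\eta)<\rho$, and set

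$$\delta=\tfrac12\eta(2m)^{-K},\qquad J=2/\delta,\qquad D=\log_mC_0+2J,\qquad\theta=\frac{\pi}{\log_mR+D}.$$

Only $\theta$ depends on $R$, and $\theta\to0$ as $R\to\infty$. For real $a\in[1,C_0R]$ define

$$F(a)=\frac{\sin\theta(y-1)}{\sin\theta y}=\cos\theta-\sin\theta\cot\theta y,\qquad\text{where } y=J+\log_ma.$$

We claim that, for large $R$,

$$|F-1|\le\delta,\qquad F\text{ is concave},\qquad\frac1{F(a)}+F(a/m)=2\cos\theta\quad(a\ge m).\tag{7}$$

Indeed, $y\in[J,\pi/\theta-J]$, so $\theta|\cot\theta y|\le1/J$. This gives $|F-1|\le\theta^2/2+1/J\le\delta$.

Next, $F'(a)$ is a positive constant divided by $m^y\sin^2\theta y$. The logarithmic derivative of this denominator in $y$ is

$$\log m+2\theta\cot\theta y\ge\log2-2/J>0,$$

so $F'$ decreases.

The last claim in (7) is the identity $\sin\theta y+\sin\theta(y-2)=2\cos\theta\sin\theta(y-1)$.

**Step 3: the supersolution.** For $\sigma\in\{\eta,2\eta\}$ and $|v|\le R+1$, define

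$$\varphi_\sigma(v)=\prod_{u\in(o,v]}\frac{x_u}{\sqrt m},\qquad x_u=\begin{cases}1-\sigma(2m)^{-d(u)}&\text{if $u$ is near},\\ F(a(u))&\text{if $u$ is far}.\end{cases}\tag{8}$$

Near vertices have $1-2\eta\le x_u\le1-2\delta$, and far vertices have $|x_u-1|\le\delta$. We claim that, for large $R$,

$$Q\varphi_\sigma(v)\le\lambda_R\,\varphi_\sigma(v)\qquad(|v|\le R).\tag{9}$$

Let $\bar x_v$ be the average of $x_w$ over the children of $v$. The ratio $Q\varphi_\sigma(v)/\varphi_\sigma(v)$ equals

$$\frac{\bar x_o}{\sqrt m}\quad\text{if }v=o,\qquad\qquad\frac{m/x_v+Z_v\bar x_v}{\sqrt m\,(Z_v+1)}\quad\text{if }v\ne o.$$

Suppose first that $v=o$ or $Z_v>m$. If every $x_u$ were $1$, the ratio would be at most $\rho'$. Since $x_u$ and $1/x_u$ are at most $1/(1-2\eta)$, the actual ratio is at most $\rho'/(1-2\eta)$. This is less than $\lambda_R$ for large $R$.

At every other vertex $Z_v=m$, and (9) reads

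$$1/x_v+\bar x_v\le2\cos\theta.$$

*If $v$ is near,* put $\varepsilon=1-x_v\in[2\delta,1/4]$. Some child $w$ has $d(w)=d(v)-1$, and hence $x_w=1-2m\varepsilon$. Every child has $x_w\le1+\delta\le1+\varepsilon/2$. So, for large $R$,

$$\frac1{x_v}+\bar x_v\le\Big(1+\frac{4\varepsilon}3\Big)+\Big(1-2\varepsilon+\frac\varepsilon2\Big)=2-\frac\varepsilon6\le2-\frac\delta3\le2\cos\theta.$$

*If $v$ is far,* every child satisfies $x_w\le F(a(w))$. For a near child this holds because $x_w\le1-2\delta\le F(1)$. Jensen's inequality, (6) and (7) now give

$$\frac1{x_v}+\bar x_v\le\frac1{F(a(v))}+F\Big(\frac{a(v)}m\Big)=2\cos\theta.$$

This proves (9).

**Step 4: optional stopping.** By (9), $\lambda_R^{-j}\varphi_\sigma(X_j)$, stopped on reaching level $R+1$, is a nonnegative supermartingale. Since $\varphi_\sigma(o)=1$,

$$P_v\Big(\max_{i\le j}|X_i|\le R,\ X_j=o\Big)\le\lambda_R^j\,\varphi_\sigma(v)\qquad(|v|\le R).\tag{10}$$

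Taking $v=o$ and $j=2n$ gives the first bound in (5).

Each near vertex of $(o,v]$ contributes a factor at most $1-2\delta$ to $\varphi_{2\eta}(v)/\varphi_\eta(v)$, and each far vertex contributes $1$. By Step 1, $\varphi_{2\eta}\le e^{-cR}\varphi_\eta$ on level $R$.

Let $\tau$ be the hitting time of level $R$, and let $\mathsf E_o$ denote expectation under $P_o$. Apply (10) with $\sigma=2\eta$ after time $\tau$, and optional stopping with $\sigma=\eta$ up to time $\tau$:

$$\begin{aligned}P_o(M_n=R,\ E_n)&\le\mathsf E_o\big[\lambda_R^{2n-\tau}\varphi_{2\eta}(X_\tau);\ \tau\le2n\big]\\&\le e^{-cR}\lambda_R^{2n}\,\mathsf E_o\big[\lambda_R^{-\tau}\varphi_\eta(X_\tau);\ \tau\le2n\big]\le e^{-cR}\lambda_R^{2n}.\end{aligned}$$

This is the second bound in (5). ∎

**Proof of the Theorem in case (ii).** Write $r=n/(\log n)^3$, $\ell=\log_mr$ and $H(y)=2n\log\cos(\pi/y)$. For large $n$,

$$cr\le H'(y)=\frac{2\pi n}{y^2}\tan\frac\pi y\le Cr\qquad(\ell/2\le y\le2\ell).\tag{11}$$

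Since $r=o(n)$, Lemma 2 with $L=\lfloor y\rfloor$ gives

$$P_o(E_n)\ge\rho^{2n}\exp\big(H(y)-Cm^y\big)\qquad(\ell/2\le y\le\ell).\tag{12}$$

For the lower bound on $M_n$, let $A\ge m^{D+1}$, $R=\lfloor r/A\rfloor$ and $y=\log_mR+D+1$. For large $n$, both $y-1$ and $y$ lie in $[\ell/2,\ell]$. By (5), (11) and (12),

$$P_o(M_n\le R\mid E_n)\le\exp\big(H(y-1)-H(y)+Cm^y\big)\le\exp(-cr+Cr/A).$$

This is at most $e^{-cr/2}$ if $A$ is large.

For the upper bound, note that $M_n\le n$ on $E_n$. Let $Ar\le R\le n$, so that $\ell\le\log_mR+D\le2\ell$ for large $n$. Use (5), (11), and (12) with $y=\ell$:

$$\begin{aligned}P_o(M_n=R\mid E_n)&\le\exp\big(-cR+H(\log_mR+D)-H(\ell)+Cr\big)\\&\le\exp\big(-cR+Cr(1+\log(R/r))\big).\end{aligned}$$

Since $R/r\ge A$, this is at most $e^{-cR/2}$ if $A$ is large. Summing over $R\ge Ar$ completes the proof. ∎

## References

[AN] K. B. Athreya and P. E. Ney, *Branching Processes*, Springer, 1972.

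[B] I. Benjamini, Very sharp distance and range transitions for random walk bridges on Ramanujan graphs, arXiv:2609.35213.

[DGPZ] A. Dembo, N. Gantert, Y. Peres and O. Zeitouni, Large deviations for random walks on Galton–Watson trees: averaging and uncertainty, *Probab. Theory Related Fields* 122 (2002).

[GK] G. Grimmett and H. Kesten, Random electrical networks on complete graphs, *J. London Math. Soc.* (2) 30 (1984).

[GP] N. Gantert and J. Peterson, Maximal displacement for bridges of random walks in a random environment, arXiv:0910.4927.

[HMT] M. Heydenreich, P. Müller and S. Terveer, Return probability on Bienaymé–Galton–Watson trees and spectral asymptotics of sparse Erdős–Rényi random graphs, arXiv:2603.00344.

[L] R. Lyons, Random walks and percolation on trees, *Ann. Probab.* 18 (1990), 931–958.

[LP] R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.

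[MS] P. Müller and J. Stern, On the return probability of the simple random walk on Galton–Watson trees, arXiv:2402.01600.

[P] D. Piau, Théorème central limite fonctionnel pour une marche au hasard en environnement aléatoire, *Ann. Probab.* 26 (1998), 1016–1040.

[R] J. Rosenberg, Maximal displacement of simple random walk bridge on Galton–Watson trees, arXiv:1904.07375.

[V] B. Virág, Anchored expansion and random walk, *Geom. Funct. Anal.* 10 (2000).
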